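\documentclass{siamart220329}
\usepackage{amsmath,amssymb,enumitem}
\newsiamremark{remark}{Remark}
\newsiamremark{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\title{Persistent failure of synchronization on spheres for directed networks with attractive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identical oscillators on a sphere of dimension $d\ge2$ that attract one another along a connected undirected network synchronize from almost every initial condition. We show that this theorem does not extend to directed networks, in any dimension. A strongly connected network with $13d+4$ nodes and nonnegative weights already has an open set of initial conditions that never synchronize, and this size is optimal up to a constant factor. With more nodes, any prescribed pattern can be made exponentially stable up to rotations. The failure then survives small heterogeneous frequencies and small locally integrable changes of the weights, and it occurs on unweighted regular digraphs. Directed attractive networks can also reproduce the equations of any signed network to arbitrary accuracy. The proofs combine a chain of nodes that reverses the sign of a small signal with a row-dominant linear problem that bounds the evolution of squared errors.
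\end{abstract}

\section{Introduction}
Many models of collective behavior describe each agent by a unit vector which turns towards the vectors of its neighbors. They are used for swarms~\cite{OS}, for higher-dimensional versions of the Kuramoto model~\cite{Lohe}, and for the dynamics of tokens in transformers~\cite{GLPR}. The basic question is whether attraction alone forces the agents to agree.

On the circle the answer depends on the network. Rings carry stable twisted states~\cite{WSG}, and the edge density needed to exclude such states is still being determined~\cite{LZ,OK}. Higher spheres behave differently. Markdahl, Thunberg and Gon\c{c}alves~\cite{MTG} proved that on $\Sd$, $d\ge2$, \emph{every} connected undirected network synchronizes from almost every initial condition. Their theorem has been extended to Stiefel manifolds~\cite{MB} and to nonlinear interactions~\cite{CRMB}. All these proofs use the fact that symmetric weights give a gradient flow.

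In this work we drop the symmetry and consider
\begin{equation}\label{eq:main}
\dot x_i=\sum_{k=1}^N a_{ik}\big(x_k-\langle x_i,x_k\rangle x_i\big),\qquad x_i\in\Sd\subset\R^{d+1},\quad i=1,\dots,N,
\end{equation}
where $a_{ik}\ge0$. If the network has a directed spanning tree, then solutions that start in an open hemisphere synchronize~\cite{TMBG,ZZ}. This covers almost every initial condition when $N\le d+1$. Almost global results also exist for special structures, such as the acyclic networks of causal attention~\cite{KPR}. To the best of our knowledge, the general problem has remained open:
\begin{quote}
\emph{For $d\ge2$, or at least for large $d$, does every strongly connected network~\eqref{eq:main} synchronize from almost every initial condition?}
\end{quote}

We answer it in the negative. Our approach to stability comes from Jard\'on-Kojakhmetov, Kuehn and Longo~\cite{JKL}, who study linearly coupled temporal networks. They follow the squared distances between nodes instead of the states, and bound these errors by a linear problem with nonnegative off-diagonal entries. Row dominance of that problem then gives synchronization, of the network or of a cluster, in a form that tolerates perturbations which are merely integrable in time. We use this scheme for the opposite purpose: our errors measure the deviation from a \emph{non-synchronous} pattern, and we design the network so that their comparison problem is row dominant.

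Such a design needs negative feedback, which~\eqref{eq:main} does not seem to offer. The new ingredient is a directed chain of $6d+1$ attractively coupled nodes that multiplies a small signal by $-1/8$. The results, valid for every $d\ge2$, are the following.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item There is a strongly connected network with $13d+4$ nodes that is not almost globally synchronizing (Corollary~\ref{cor:size}). By the hemisphere theorem, any such network has at least $d+2$ nodes.
\item Every finite list of points of $\Sd$ is part of an equilibrium that is exponentially stable up to rotations (Corollary~\ref{cor:pattern}).
\item This failure persists under small time-dependent changes of the weights and of the individual dynamics (Theorem~\ref{thm:persist}).
\item Every signed network can be imitated, for all times and with arbitrary accuracy, by a strongly connected attractive one (Theorem~\ref{thm:signed}).
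\item The network can be chosen unweighted, with all in-degrees and out-degrees equal (Theorem~\ref{thm:regular}). Thus balance, which often replaces symmetry in linear consensus~\cite{OSM}, does not replace it here.
\end{itemize}

Three further ingredients are classical. The quadratic form that we attach to a pattern is a stress energy in the sense of Connelly~\cite{Con}. The sign acquired by a cyclic product of projections is the real case of Pancharatnam's phase~\cite{Pan}. The use of fast auxiliary variables is standard in singular perturbation theory~\cite{Kha}. Everything needed from these topics is proved below.

The paper is organized as follows. Section~\ref{sec:prelim} contains the comparison lemma and the assumptions on the pattern. Section~\ref{sec:inverter} constructs the sign-reversing chain, and Section~\ref{sec:stable} uses it to stabilize a pattern. Section~\ref{sec:persist} treats perturbations and signed networks. In Section~\ref{sec:regular} we replace nodes by synchronized clusters in order to remove the weights.

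\section{Notation, assumptions and a comparison lemma}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean norm on $\R^{d+1}$ and on its powers. For $v\ne0$, let
\[
[v]=v/|v|,\qquad P_v=I-[v][v]^\top .
\]
The derivative of $v\mapsto[v]$ at a unit vector $v$ is $P_v$. With $X=(x_1,\dots,x_N)$, equation~\eqref{eq:main} reads
\[
\dot x_i=F_i(X):=P_{x_i}\sum_k a_{ik}x_k .
\]
The entries $a_{ii}$ have no effect, and $F$ commutes with the diagonal action of the orthogonal group $O(d+1)$. We say that $i$ \emph{listens to} $k$ if $a_{ik}>0$. Inequalities between vectors are componentwise. The letter $C$ denotes positive constants that may change from line to line.

\begin{definition}
A network is \emph{almost globally synchronizing} if $\max_{i,j}|x_i(t)-x_j(t)|\to0$ as $t\to\infty$ for almost every initial condition in $(\Sd)^N$.

A locally absolutely continuous curve $X:[0,\infty)\to(\Sd)^N$ is a \emph{$\mu$-solution} if $\beta(t):=\max_i|\dot x_i(t)-F_i(X(t))|$ has integral at most $\mu$ over every interval of length one.

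A network is \emph{robustly non-synchronizing} if there are $\mu>0$ and a nonempty open set $U$ such that every $\mu$-solution starting in $U$ satisfies $\max_{i,j}|x_i(t)-x_j(t)|\ge1$ for all $t\ge0$.
\end{definition}

The next lemma is a weighted form of the comparison argument of~\cite{JKL}; see also~\cite{Fink} for row dominance. For a vector $\nu\in\R^m$ with positive entries, put $\|\xi\|_\nu=\max_k|\xi_k|/\nu_k$.

\begin{lemma}\label{lem:comp}
Let $\xi:[0,T]\to[0,\infty)^m$ be absolutely continuous and let $\gamma>0$. Let $\beta\ge0$ have integral at most $\mu$ over every interval of length at most one. Suppose that for almost every $t$ there is a matrix $E(t)$ with nonnegative off-diagonal entries such that
\[
\dot\xi(t)\le E(t)\xi(t)+\beta(t)\nu\qquad\text{and}\qquad E(t)\nu\le-\gamma\nu .
\]
Then $\|\xi(t)\|_\nu\le e^{-\gamma t}\|\xi(0)\|_\nu+\mu/(1-e^{-\gamma})$ for all $t\in[0,T]$.
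\end{lemma}
\begin{proof}
The function $q=\|\xi\|_\nu$ is absolutely continuous. At almost every time, $\dot q=\dot\xi_k/\nu_k$ for an index $k$ with $\xi_k=q\nu_k$. Since $\xi\le q\nu$, the sign condition gives $(E\xi)_k\le q(E\nu)_k\le-\gamma q\nu_k$. Hence $\dot q\le-\gamma q+\beta$. Integrate, and split $\int_0^te^{-\gamma(t-s)}\beta(s)\,ds$ into intervals of length one.
\end{proof}

A \emph{pattern} is a list $p=(p_1,\dots,p_n)\in(\Sd)^n$. Its orbit under $O(d+1)$ is denoted by $\cO_p$. We always assume the following.
\begin{enumerate}[label=\upshape(\textbf{H1}),leftmargin=30pt]
\item\label{H1} The origin is an interior point of the convex hull of $p_1,\dots,p_n$.
\end{enumerate}
For $c\in\R^n$ and $x\in(\R^{d+1})^n$ write $c(x)=\sum_jc_jx_j$. Let
\[
\cD=\{c\in\R^n\mid c(p)=0\},\qquad \cZ=\{x\mid c(x)=0\text{ for all }c\in\cD\}.
\]
Equivalently, $\cZ$ consists of the lists $(Bp_1,\dots,Bp_n)$, where $B$ is any linear map of $\R^{d+1}$.

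By~\ref{H1}, every vector is a nonnegative combination of the $p_j$. For each $z\in\Sd$ we fix $b^z\ge0$ with $b^z(p)=z$. Representing $-\sum_jp_j$ in this way shows that $\cD$ contains a vector $c$ with positive entries. In particular two points of the pattern have negative inner product, so
\begin{equation}\label{eq:diam}
\max_{i,j}|p_i-p_j|>\sqrt2 .
\end{equation}

We also fix a symmetric positive semidefinite matrix $\Omega$ with positive entries and range $\cD$. One can take the orthogonal projection onto $\cD$ plus a large multiple of $cc^\top$. Define
\[
h_i(x)=\sum_j\Omega_{ij}x_j,\qquad V(x)=\sum_i\langle x_i,h_i(x)\rangle .
\]
The quadratic form $V$ is nonnegative with null space $\cZ$, and each $h_i$ vanishes on $\cZ$. Therefore
\begin{equation}\label{eq:V}
\dist(x,\cZ)^2+\sum_i|h_i(x)|^2\le CV(x).
\end{equation}
On $(\Sd)^n$, this form is a weighted sum of the errors in the squared distances:
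\[
V(x)=\frac12\sum_{i,j}\Omega_{ij}\big(|p_i-p_j|^2-|x_i-x_j|^2\big).
\]

Our second assumption says that $V$ could be driven to zero if the nodes of a set $J$ were \emph{repelled} by the others.
\begin{enumerate}[label=\upshape(\textbf{H2}),leftmargin=30pt]
\item\label{H2} There are $J\subset\{1,\dots,n\}$ and $\kappa>0$ such that $\sum_{i\in J}|P_{x_i}h_i(x)|^2\ge\kappa V(x)$ for all $x\in(\Sd)^n$ near $\cO_p$.
\end{enumerate}
The results on persistence use a rigidity condition instead.
\begin{enumerate}[label=\upshape(\textbf{H2*}),leftmargin=36pt]
\item\label{H2S} The only symmetric matrix $S$ with $\langle Sp_j,p_j\rangle=0$ for all $j$ is $S=0$.
\end{enumerate}

\begin{lemma}\label{lem:patterns}
{\rm(i)} Let $p$ be the regular simplex, so that $n=d+2$, and let all entries of $\Omega$ equal one. Then~\ref{H1} holds, and~\ref{H2} holds with $J=\{1,2\}$.

{\rm(ii)} If~\ref{H1} and~\ref{H2S} hold, then~\ref{H2} holds with $J=\{1,\dots,n\}$. Moreover, $V(x)$ is comparable to $\dist(x,\cO_p)^2$ for $x\in(\Sd)^n$ near $\cO_p$.
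\end{lemma}
\begin{proof}
(i) Here $h_i(x)=s:=\sum_jx_j$ and $V(x)=|s|^2$. The least eigenvalue of $P_{x_1}+P_{x_2}$ is $1-|\langle x_1,x_2\rangle|$, which equals $d/(d+1)$ on $\cO_p$.

(ii) Let $\mathcal T=\{u\mid\langle u_j,p_j\rangle=0\text{ for all }j\}$, and let $\mathcal R=\{(Wp_j)_j\mid W^\top=-W\}$ be the tangent space of $\cO_p$ at $p$. By~\ref{H2S}, $\cZ\cap\mathcal T=\mathcal R$. Hence there is $c_0>0$ such that, for $u\in\mathcal T\cap\mathcal R^\perp$,
\begin{equation}\label{eq:coercive}
c_0|u|^2\le V(u)=\sum_i\langle u_i,P_{p_i}h_i(u)\rangle\le|u|\Big(\sum_i|P_{p_i}h_i(u)|^2\Big)^{1/2}.
\end{equation}
Let $x\in(\Sd)^n$ be close to $\cO_p$. After an orthogonal transformation, a nearest point of $\cO_p$ is $p$, and then $x-p\perp\mathcal R$. The projection $u$ of $x-p$ onto $\mathcal T$ lies in $\mathcal R^\perp$ and satisfies $x-p=u+O(|u|^2)$. Since $p\in\cZ$,
\[
V(x)=V(u)+O(|u|^3),\qquad P_{x_i}h_i(x)=P_{p_i}h_i(u)+O(|u|^2).
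\]
By~\eqref{eq:coercive}, both $V(x)$ and $\sum_i|P_{x_i}h_i(x)|^2$ are comparable to $|x-p|^2$.
\end{proof}

\section{Repulsion from attraction}\label{sec:inverter}
A \emph{cascade} driven by a list $x$ of input nodes consists of further nodes $y_1,\dots,y_K$, the \emph{followers}, with
\begin{equation}\label{eq:cascade}
\dot y_k=\omega P_{y_k}\,g_k(x,y_1,\dots,y_{k-1}),\qquad k=1,\dots,K.
\end{equation}
Here $\omega>0$, and each $g_k$ is a linear combination of its arguments with nonnegative coefficients. Thus~\eqref{eq:cascade} has the form~\eqref{eq:main}. The \emph{targets} and the \emph{errors} of the followers are
\[
\phi_k(x)=\big[g_k(x,\phi_1(x),\dots,\phi_{k-1}(x))\big],\qquad \zeta_k=|y_k-\phi_k(x)|^2 .
\]
A compact set of inputs is \emph{admissible} if all the vectors being normalized here have length at least $1/2$ on it. The targets are smooth near such a set, do not depend on $\omega$, and commute with $O(d+1)$.

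\begin{lemma}\label{lem:track}
For each admissible set there is $C_*>0$, independent of $\omega$, with the following property. As long as $x(t)$ lies in that set and all $\zeta_k\le2$,
\begin{equation}\label{eq:track}
\dot\zeta_k\le-\frac\omega4\zeta_k+C_*\omega\sum_{l<k}\zeta_l+\frac{C_*}\omega|\dot x|^2 .
\end{equation}
For every $\epsilon>0$, the weights $\nu_k=\epsilon(1+8C_*)^k$ satisfy
\begin{equation}\label{eq:weights}
-\frac\omega4\nu_k+C_*\omega\sum_{l<k}\nu_l\le-\frac\omega8\nu_k .
\end{equation}
\end{lemma}
\begin{proof}
We have $g_k(x,y)=\varrho_k\phi_k+e_k$, with $\varrho_k\ge1/2$ and $|e_k|\le C\sum_{l<k}\zeta_l^{1/2}$. Since $\langle y_k,\phi_k\rangle=1-\zeta_k/2$,
\[
\langle y_k-\phi_k,P_{y_k}\phi_k\rangle=\langle y_k,\phi_k\rangle^2-1=-\zeta_k(1-\zeta_k/4)\le-\zeta_k/2 .
\]
The derivative of $\phi_k(x(t))$ is bounded by $C|\dot x|$. Therefore
\[
\dot\zeta_k\le-\frac\omega2\zeta_k+C\zeta_k^{1/2}\Big(\omega\sum_{l<k}\zeta_l^{1/2}+|\dot x|\Big),
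\]
and Young's inequality gives~\eqref{eq:track}. Summing a geometric series gives~\eqref{eq:weights}.
\end{proof}

We now look for a cascade whose last node moves against its input. A small displacement handed from a node at $z$ to a node at $z'$ gets multiplied by $P_{z'}$. Each such projection is positive semidefinite, but a product of them need not be.

Fix $z\in\Sd$ and an orthonormal basis $t_1,\dots,t_d$ of $z^\perp$. Put $L=3d$, $z_0=z$, and, for $m=1,\dots,d$,
\[
z_{3m-2}=\tfrac12z+\tfrac{\sqrt3}2t_m,\qquad z_{3m-1}=-\tfrac12z+\tfrac{\sqrt3}2t_m,\qquad z_{3m}=z .
\]

\begin{lemma}\label{lem:product}
$P_{z_L}\cdots P_{z_1}P_{z_0}=-\frac18P_z$.
\end{lemma}
\begin{proof}
Let $e(\theta)=z\cos\theta+t_m\sin\theta$. On the plane spanned by $z$ and $t_m$, the map $P_{e(\theta)}$ is the projection onto $e(\theta+\pi/2)$. The three projections of the $m$th group therefore act by
\[
t_m=e(\pi/2)\ \mapsto\ \tfrac12e(5\pi/6)\ \mapsto\ \tfrac14e(7\pi/6)\ \mapsto\ -\tfrac18t_m .
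\]
They fix the other basis vectors of $z^\perp$. So the full product multiplies each $t_m$ by $-1/8$, and it annihilates $z$.
\end{proof}

Let $x=(x_1,\dots,x_n)$ be input nodes close to $\cO_p$. Let $\sigma$, the \emph{signal}, be a nonnegative linear combination of input nodes, possibly including others than the $x_j$.

\begin{definition}
The \emph{inverter at $z$ with signal $\sigma$} is the cascade with the $6d+1$ followers $y_0,\bar y_0,\dots,y_{L-1},\bar y_{L-1},y_L$ and the combinations
\begin{equation}\label{eq:inverter}
g_0=b^{z_0}(x)+\sigma,\qquad \bar g_l=b^{-z_l}(x),\qquad g_{l+1}=y_l+\bar y_l+b^{z_{l+1}}(x),
\end{equation}
for $l=0,\dots,L-1$. Its \emph{output} is the node $y_L$, whose target we denote by $\Phi_z(x,\sigma)$.
\end{definition}

At $(x,\sigma)=(p,0)$ the targets of $y_l$ and $\bar y_l$ are $z_l$ and $-z_l$, and every vector being normalized has length one. Hence $\Phi_z$ is smooth on a neighborhood of $\cO_p\times\{0\}$ in $(\R^{d+1})^n\times\R^{d+1}$. The purpose of $\bar y_l$ is to cancel the position of $y_l$, so that only its displacement is handed on.

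\begin{proposition}\label{prop:inverter}
For $x\in\cZ$ near $p$ we have $\Phi_z(x,0)=[b^z(x)]$. Moreover,
\[
\partial_\sigma\Phi_z(p,0)=-\tfrac18P_z .
\]
\end{proposition}
\begin{proof}
Let $x\in\cZ$ and $\sigma=0$. Since $b^{z_l}+b^{-z_l}\in\cD$, the target of $\bar y_l$ is $-[b^{z_l}(x)]$. If the target of $y_l$ is $[b^{z_l}(x)]$, the two cancel in $g_{l+1}$. The first claim follows by induction.

Now let $x=p$. The targets of the $\bar y_l$ do not depend on $\sigma$. By the chain rule, the derivative of the target of $y_l$ at $\sigma=0$ is $P_{z_l}\cdots P_{z_0}$. Apply Lemma~\ref{lem:product}.
\end{proof}

\section{Stable non-synchronous states}\label{sec:stable}
Assume~\ref{H1} and~\ref{H2}, and let $M,\omega>0$. We start from $n$ \emph{base nodes} $x_1,\dots,x_n$. For each $i\in J$ we attach an inverter at $p_i$ with signal $Mh_i(x)$, and call its output $o_i$. The base nodes obey
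\begin{equation}\label{eq:base}
\dot x_i=\begin{cases}P_{x_i}\big(h_i(x)+o_i\big),&i\in J,\\ P_{x_i}h_i(x),&i\notin J.\end{cases}
\end{equation}
Together the inverters form one cascade, with $K=|J|(6d+1)$ followers. All weights are nonnegative. Base nodes listen to each other, every follower listens to a base node, and every follower influences a base node through its chain. So the network is strongly connected. Let $X^*=(p,\phi(p))$ be the state in which the base forms the pattern and the followers are at their targets.

\begin{theorem}\label{thm:main}
Assume~\ref{H1} and~\ref{H2}. If $M$ is large enough, and then $\omega$ is large enough, $X^*$ is a Lyapunov stable equilibrium. Every solution starting near $X^*$ converges exponentially fast to an equilibrium, and satisfies $\max_{i,j}|x_i(t)-x_j(t)|\ge1$ for all $t\ge0$. In particular, the network is not almost globally synchronizing.
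\end{theorem}
\begin{proof}
We derive a row-dominant linear problem for $\xi=(V(x),\zeta_1,\dots,\zeta_K)$.

\emph{Step 1: the feedback.} For $i\in J$ and $x$ near $p$ in $(\R^{d+1})^n$, let
\[
G_i(x)=P_{x_i}\Big(\Phi_{p_i}\big(x,Mh_i(x)\big)+\frac M8h_i(x)\Big).
\]
On $\cZ$ we have $h_i(x)=0$ and $b^{p_i}(x)=x_i$. By Proposition~\ref{prop:inverter}, $G_i$ vanishes there. By the same proposition, the terms of $DG_i(p)u$ that contain $M$ are
\[
P_{p_i}\Big(-\frac M8P_{p_i}h_i(u)+\frac M8h_i(u)\Big)=0 .
\]
Thus $DG_i(p)$ does not depend on $M$. On a ball around $p$, whose radius may depend on $M$, we have $\|DG_i\|\le\|DG_i(p)\|+1$. The orthogonal projection onto $\cZ$ maps this ball into itself, because $p\in\cZ$. The mean value theorem and~\eqref{eq:V} now give
\begin{equation}\label{eq:G}
|G_i(x)|\le C_1V(x)^{1/2},\qquad\text{with $C_1$ independent of $M$.}
\end{equation}
By equivariance, \eqref{eq:G} holds on
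\[
\mathcal N=\{x\in(\Sd)^n\mid\dist(x,\cO_p)\le\rho\}
\]
for some $\rho=\rho(M)\in(0,1/5]$. We take $\rho$ so small that $\mathcal N$ is admissible and the inequality in~\ref{H2} holds on it. Let $\mathcal W$ be the compact set of states with $x\in\mathcal N$ and all $\zeta_k\le2$. On $\mathcal W$, for $i\in J$,
\begin{equation}\label{eq:feedback}
P_{x_i}o_i=-\frac M8P_{x_i}h_i(x)+G_i(x)+e_i,\qquad \sum_{i\in J}|e_i|^2\le\sum_k\zeta_k ,
\end{equation}
where $e_i$ is the projected difference between $o_i$ and its target.

\emph{Step 2: the choice of $M$.} Since $\Omega$ is symmetric, $\dot V=2\sum_i\langle h_i(x),\dot x_i\rangle$. Insert~\eqref{eq:base} and~\eqref{eq:feedback}, and use $2|h_i||e_i|\le|h_i|^2+|e_i|^2$. By~\ref{H2}, \eqref{eq:V} and~\eqref{eq:G},
\[
\dot V\le\Big(C_2-\frac{\kappa M}4\Big)V+\sum_k\zeta_k\qquad\text{on }\mathcal W,
\]
with $C_2$ independent of $M$ and $\omega$. Fix $M\ge4(C_2+1)/\kappa$. Then
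\begin{equation}\label{eq:rowV}
\dot V\le-V+\sum_k\zeta_k .
\end{equation}

\emph{Step 3: the choice of $\omega$.} The same formulas give
\begin{equation}\label{eq:speed}
|\dot x|^2\le C_3\Big(V+\sum_l\zeta_l\Big)\qquad\text{on }\mathcal W,
\end{equation}
with $C_3$ independent of $\omega$. By Lemma~\ref{lem:track},
\begin{equation}\label{eq:rowzeta}
\dot\zeta_k\le-\frac\omega4\zeta_k+C_*\omega\sum_{l<k}\zeta_l+\frac{C_*C_3}\omega\Big(V+\sum_l\zeta_l\Big).
\end{equation}
Inequalities~\eqref{eq:rowV} and~\eqref{eq:rowzeta} have the form $\dot\xi\le E\xi$, where $E$ has nonnegative off-diagonal entries. Give $V$ the weight $\nu_0=1$. Give $\zeta_k$ the weight $\nu_k$ of Lemma~\ref{lem:track}, with $\epsilon$ so small that $\sum_{k\ge1}\nu_k\le1/2$. Then $(E\nu)_0\le-1/2$, and~\eqref{eq:weights} gives
\[
(E\nu)_k\le-\frac\omega8\nu_k+\frac{3C_*C_3}{2\omega}\qquad(k\ge1).
\]
For large $\omega$ we conclude that
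\begin{equation}\label{eq:dominant}
D\xi(X)F(X)\le E\xi(X)\quad\text{on }\mathcal W,\qquad E\nu\le-\tfrac12\nu .
\end{equation}

\emph{Step 4: convergence.} As long as a solution remains in $\mathcal W$, Lemma~\ref{lem:comp} and~\eqref{eq:speed} give
\[
\|\xi(t)\|_\nu\le e^{-t/2}\|\xi(0)\|_\nu,\qquad |\dot x(t)|\le Ce^{-t/4}\|\xi(0)\|_\nu^{1/2}.
\]
The total displacement of $x$ is therefore at most $4C\|\xi(0)\|_\nu^{1/2}$. Since $\xi(X^*)=0$, a solution starting close enough to $X^*$ never reaches the boundary of $\mathcal W$, and it remains as close to $X^*$ as we wish. Its base converges exponentially fast to some $x^\infty$, and its followers converge to $\phi(x^\infty)$. Finally, \eqref{eq:diam} and $\rho\le1/5$ give $\max_{i,j}|x_i-x_j|\ge1$ on $\mathcal N$.
\end{proof}

The two parts of Lemma~\ref{lem:patterns} give a small network and a flexible one.

\begin{corollary}\label{cor:size}
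For every $d\ge2$ there is a strongly connected network~\eqref{eq:main} with $13d+4$ nodes that is not almost globally synchronizing on $\Sd$.
\end{corollary}
\begin{proof}
Use the regular simplex and $J=\{1,2\}$. There are $(d+2)+2(6d+1)$ nodes.
\end{proof}

\begin{remark}
If $N\le d+1$, almost every initial condition consists of linearly independent vectors, and so lies in an open hemisphere. On a network with a directed spanning tree such solutions synchronize~\cite{ZZ}. The least size of a counterexample thus lies between $d+2$ and $13d+4$.
\end{remark}

\begin{corollary}\label{cor:pattern}
Let $q_1,\dots,q_m\in\Sd$. There is a strongly connected network~\eqref{eq:main} with an equilibrium $X^*$ whose first $m$ components are $q_1,\dots,q_m$, and whose orbit under $O(d+1)$ is exponentially stable.
\end{corollary}
\begin{proof}
Let $f_1,\dots,f_{d+1}$ be the standard basis. Add to the list the points $\pm f_k$ and $[f_k+f_l]$, $k<l$. The resulting pattern satisfies~\ref{H1} and~\ref{H2S}. Let $\cO$ be the orbit of $X^*$. The targets are smooth and equivariant, so Lemma~\ref{lem:patterns}(ii) gives
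\begin{equation}\label{eq:equiv}
C^{-1}\dist(X,\cO)^2\le\|\xi(X)\|_\nu\le C\dist(X,\cO)^2\qquad\text{near }\cO .
\end{equation}
The claim follows from~\eqref{eq:dominant} and Lemma~\ref{lem:comp}.
\end{proof}

\begin{example}[Thirty nodes on $\mathbb S^2$]
Let $p$ be the regular tetrahedron. Then $\sum_jp_jp_j^\top=\frac43I$, and we can take $b^z_j=\frac34(1+\langle z,p_j\rangle)$. Displace the base nodes by tangent vectors $u_j$, and put $s=\sum_ju_j$. Then
\[
b^z(u)+b^{-z}(u)=\tfrac32s,\qquad b^{p_i}(u)=u_i+\tfrac12s .
\]
Let $\eta_l$ be the first-order displacement of the sum of the targets of $y_l$ and $\bar y_l$. From~\eqref{eq:inverter},
\[
\eta_0=(M+\tfrac32)P_{z_0}s,\qquad \eta_l=P_{z_l}(\eta_{l-1}+\tfrac32s),\quad l=1,\dots,5 .
\]
Relative to $x_i$, the target of the output moves by
\[
P_{p_i}(\eta_5+\tfrac12s)=-\tfrac M8P_{p_i}s+R_is,\qquad\|R_i\|\le\tfrac{19}2 .
\]
With the followers at their targets, the linearized base dynamics is therefore
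\[
\dot s=\Big(\frac83I-\frac M8(P_{p_1}+P_{p_2})+R_1+R_2\Big)s .
\]
The first term is the usual instability caused by attraction. Since $P_{p_1}+P_{p_2}\ge\frac23I$, the two inverters overcome it as soon as $M>260$.
\end{example}

\section{Persistence of the non-synchronous states}\label{sec:persist}
The equilibria of Corollary~\ref{cor:size} come in families that are larger than an orbit, and a perturbation may cause a drift along them. Under~\ref{H2S} the errors control the distance to the orbit, and the comparison problem also absorbs perturbations.

\begin{theorem}\label{thm:persist}
Assume~\ref{H1} and~\ref{H2S}. Consider the network of Theorem~\ref{thm:main}, and let $\cO$ be the orbit of $X^*$. There are $C,\mu_0>0$ and a neighborhood $U$ of $\cO$ such that every $\mu$-solution with $\mu\le\mu_0$ and $X(0)\in U$ satisfies
\begin{equation}\label{eq:persist}
\dist(X(t),\cO)^2\le C\big(e^{-t/2}\dist(X(0),\cO)^2+\mu\big)\qquad\text{for all }t\ge0 .
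\end{equation}
In particular, the network is robustly non-synchronizing.
\end{theorem}
\begin{proof}
Choose a compact neighborhood of $\cO$ that lies in $\mathcal W$ and on which~\eqref{eq:equiv} holds. The derivative of $\xi$ is bounded there. As long as a $\mu$-solution stays in this neighborhood, \eqref{eq:dominant} gives $\dot\xi\le E\xi+C\beta(t)\nu$. Lemma~\ref{lem:comp} and~\eqref{eq:equiv} yield~\eqref{eq:persist} up to the first exit time. If $U$ and $\mu_0$ are small, this estimate excludes an exit. It also keeps the base in $\mathcal N$, which proves the last assertion.
\end{proof}

\begin{corollary}
Let $(a_{ik})$ be the weights in Theorem~\ref{thm:persist}, and consider
\[
\dot x_i=W_i(t)x_i+P_{x_i}\sum_k\big(a_{ik}+a'_{ik}(t)\big)x_k ,
\]
where the $W_i$ are skew-symmetric, and $W_i$ and $a'_{ik}$ are locally integrable. If
\[
\sup_{t\ge0}\int_t^{t+1}\max_i\Big(\|W_i(\tau)\|+\sum_k|a'_{ik}(\tau)|\Big)\,d\tau
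\]
is small enough, then no solution starting in a fixed nonempty open set synchronizes. In particular, almost global synchronization fails for a nonempty open set of constant matrices with positive entries.
\end{corollary}
\begin{proof}
Every solution is a $\mu$-solution of the unperturbed network, with $\mu$ equal to the displayed supremum.
\end{proof}

\subsection{An application to signed networks}
A stable pattern can serve as a reference frame for further inverters. These make it possible to imitate negative weights between nodes that move over the whole sphere.

\begin{theorem}\label{thm:signed}
Let $(\alpha_{ij})$ be any real $m\times m$ matrix and let $\varepsilon>0$. There is a strongly connected network~\eqref{eq:main} with nonnegative weights and $m$ distinguished nodes $w_1,\dots,w_m$, and there is an open set $U$ of initial conditions, with the following properties. Every $w(0)\in(\Sd)^m$ occurs in $U$, and every solution starting in $U$ satisfies
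\[
\Big|\dot w_i-P_{w_i}\sum_j\alpha_{ij}w_j\Big|\le\varepsilon\qquad\text{for all }t\ge0\text{ and }i=1,\dots,m .
\]
\end{theorem}
\begin{proof}
Take a network as in Theorem~\ref{thm:persist}, with base $x$, and call it the frame. Let $\Lambda=\{\pm f_1,\dots,\pm f_{d+1}\}$. Then $\sum_{z\in\Lambda}z=0$ and $\sum_{z\in\Lambda}P_z=2dI$. By Proposition~\ref{prop:inverter}, Taylor's formula and equivariance,
\begin{equation}\label{eq:negative}
\Big|\sum_{z\in\Lambda}\Phi_z(x,\theta w)+\frac{d\theta}4w\Big|\le C\theta^2
\end{equation}
for all small $\theta>0$, all $w\in\Sd$ and all $x$ with $\dist(x,\cO_p)\le\theta^2$.

Add the nodes $w_j$. For each $j$ and each $z\in\Lambda$, add an inverter at $z$ with signal $\theta w_j$ and speed $\omega'$. If $\alpha_{ij}\ge0$, let $w_i$ listen to $w_j$ with weight $\alpha_{ij}$. If $\alpha_{ij}<0$, let $w_i$ listen to the output of each inverter of $w_j$ with weight $4|\alpha_{ij}|/(d\theta)$. To obtain strong connectivity, let $x_1$ listen to every new node, and let every $w_i$ listen to $x_1$, all with a weight $\delta\in(0,\theta]$.

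Suppose that $\dist(x,\cO_p)\le\theta^2$ and that every new follower is within $\theta^2$ of its target. Then~\eqref{eq:negative} bounds the quantity in the theorem by $C\theta$, with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le\varepsilon$ and these inputs are admissible. It remains to keep the two conditions valid for all times.

The frame is a $C\delta$-solution of its own equations. By Theorem~\ref{thm:persist}, the first condition holds for all times if $\delta$ is small and the frame starts close to $\cO$. The velocities of $x$ and $w$ are bounded independently of $\omega'$. For $\omega'\ge8$, Lemmas~\ref{lem:track} and~\ref{lem:comp} therefore bound the errors of the new followers by
\[
\|\zeta(t)\|_\nu\le\|\zeta(0)\|_\nu+C/\omega'
\]
as long as they are at most $2$. So the second condition holds for all times if $\omega'$ is large and $\zeta(0)$ is small. These requirements define an open set and do not restrict $w(0)$.
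\end{proof}

\section{On clusters and regular networks}\label{sec:regular}
The weights used so far have very different sizes. We now remove them by replacing each node with a cluster. The clusters stay synchronized by an estimate on pairwise errors of the kind used for clusters in~\cite{JKL}.

\begin{lemma}\label{lem:cluster}
Let $(a_{ik})$ be a robustly non-synchronizing network with integer weights, zero diagonal and largest row sum $r$. Let $G$ be an unweighted network whose nodes are partitioned into clusters $\mathcal C_1,\dots,\mathcal C_N$, each with more than $10r$ nodes. Suppose that every node of $\mathcal C_i$ listens
\begin{itemize}[leftmargin=*]
\item to exactly $a_{ik}$ nodes of $\mathcal C_k$, for each $k\ne i$, and
\item to all the other nodes of $\mathcal C_i$, with at most $r$ exceptions.
\end{itemize}
Then $G$ is robustly non-synchronizing.
\end{lemma}
\begin{proof}
Consider a $\mu$-solution of $G$. For $v,w$ in the same cluster $\mathcal C_i$, let $\xi_{vw}=|x_v-x_w|^2$, and let $D$ be the largest of these errors over all clusters. Suppose that $D\le1$. We may count each node as listening to itself. The terms of $\dot\xi_{vw}$ are of three kinds.

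At least $|\mathcal C_i|-2r$ nodes $u\in\mathcal C_i$ are heard by both $v$ and $w$. Each contributes
\[
2\langle x_v-x_w,(P_{x_v}-P_{x_w})x_u\rangle=-\xi_{vw}\langle x_u,x_v+x_w\rangle\le-\xi_{vw}.
\]
At most $2r$ nodes $u\in\mathcal C_i$ are heard by only one of them. Each contributes at most $2D$, because $|P_{x_v}x_u|\le D^{1/2}$, and likewise for $w$. Finally, the outside nodes heard by $v$ and by $w$ can be arranged in at most $r$ pairs $(u,u')$, with $u$ and $u'$ in the same cluster. Since
\[
|P_{x_v}x_u-P_{x_w}x_{u'}|\le|x_u-x_{u'}|+|x_v-x_w|\le2D^{1/2},
\]
each pair contributes at most $4D$. Altogether,
\[
\dot\xi_{vw}\le-\big(|\mathcal C_i|-2r\big)\xi_{vw}+8rD+4\beta(t).
\]
At each time, place the coefficient $8r$ in the column of a largest error. Lemma~\ref{lem:comp} then applies with $\nu=(1,\dots,1)$ and $\gamma=1$. Hence $D(t)\le D(0)+7\mu$ for all $t\ge0$, provided that the right-hand side is less than one.

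Choose one node in each cluster, and let $|G|$ be the number of nodes of $G$. The chosen nodes form a $\mu'$-solution of the network $(a_{ik})$, where
\[
\mu'=\mu+|G|\,(D(0)+7\mu)^{1/2}.
\]
Take $\mu$ and $D(0)$ small, and start the chosen nodes in the open set given by the hypothesis.
\end{proof}

\begin{theorem}\label{thm:regular}
For every $d\ge2$ there is a strongly connected digraph without loops or multiple arcs, in which all in-degrees and out-degrees are equal, such that~\eqref{eq:main} with unit weights is robustly non-synchronizing on $\Sd$.
\end{theorem}
\begin{proof}
Start from a network of Theorem~\ref{thm:persist}, with its diagonal set to zero. It remains robustly non-synchronizing if its positive weights are replaced by nearby rational numbers. It also remains so if all weights are multiplied by a positive integer, since this only rescales time.

By strong connectivity there is a positive rational vector $\pi$ with
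\begin{equation}\label{eq:pi}
\sum_i\pi_ia_{ik}=\pi_k\sum_ia_{ki}\qquad\text{for all }k .
\end{equation}
Rescale the weights so that all $a_{ik}$ and all $a_{ik}\pi_i/\pi_k$ are integers. Take clusters $\mathcal C_i$ with $\ell\pi_i$ nodes, where $\ell$ is large and suitably divisible. Inside each cluster, let every node listen to all the others. If $a_{ik}>0$, cut $\mathcal C_k$ into groups of $a_{ik}$ nodes and $\mathcal C_i$ into groups of $a_{ik}\pi_i/\pi_k$ nodes. The two numbers of groups agree. Match the groups, and let each node of $\mathcal C_i$ listen to the group matched with its own.

The resulting digraph $G_1$ is strongly connected, and it is robustly non-synchronizing by Lemma~\ref{lem:cluster}. By~\eqref{eq:pi}, each node $v$ has the same in-degree and out-degree, say $r_v$.

Now let $m>10\max_vr_v$, and take the nodes $(v,j)$ with $v\in G_1$ and $j\in\mathbb Z/m\mathbb Z$. Let $(v,j)$ listen to $(u,j)$ whenever $v$ listens to $u$ in $G_1$, and also to
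\[
(v,j+1),\ \dots,\ (v,j+m-1-r_v).
\]
This digraph is strongly connected, and all its in-degrees and out-degrees equal $m-1$. A second application of Lemma~\ref{lem:cluster} completes the proof.
\end{proof}

\section{Conclusion and discussion}
Almost global synchronization on $\Sd$ depends on the symmetry of the coupling. Attraction, strong connectivity, regularity and high dimension together do not imply it. The reason is that a directed chain can pass a displacement through a sequence of tangent spaces and return it with the opposite sign. Once this negative feedback is available, a row-dominant comparison problem for the squared errors gives stability, persistence and the passage to unweighted networks.

Our results have two limitations. The weighted networks rely on a large gain and on fast followers, so they are far from symmetric. We do not know how little asymmetry is enough for a counterexample. We also prove only that the non-synchronizing initial conditions contain an open set, and give no useful lower bound on its measure. The exact least size of a counterexample is open as well. It would also be interesting to know whether a time-dependent network that is symmetric at every instant can play the role of an inverter.

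\begin{thebibliography}{99}

\bibitem{Con}
{\sc R.~Connelly}, {\em Rigidity and energy}, Invent. Math., 66 (1982), pp.~11--33.

\bibitem{CRMB}
{\sc C.~Criscitiello, Q.~Rebjock, A.~D. McRae, and N.~Boumal}, {\em Synchronization on circles and spheres with nonlinear interactions}, arXiv:2405.18273, 2024.

\bibitem{Fink}
{\sc A.~M. Fink}, {\em Almost Periodic Differential Equations}, Lecture Notes in Math. 377, Springer, 1974.

\bibitem{GLPR}
{\sc B.~Geshkovski, C.~Letrouit, Y.~Polyanskiy, and P.~Rigollet}, {\em A mathematical perspective on transformers}, Bull. Amer. Math. Soc., 62 (2025), pp.~427--479.

\bibitem{JKL}
{\sc H.~Jard\'on-Kojakhmetov, C.~Kuehn, and I.~P. Longo}, {\em Persistent synchronization of heterogeneous networks with time-dependent linear diffusive coupling}, arXiv:2305.05747, 2023.

\bibitem{KPR}
{\sc N.~Karagodin, Y.~Polyanskiy, and P.~Rigollet}, {\em Clustering in causal attention masking}, in Advances in Neural Information Processing Systems 37, 2024.

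\bibitem{Kha}
{\sc H.~K. Khalil}, {\em Nonlinear Systems}, 3rd ed., Prentice Hall, 2002.

\bibitem{LZ}
{\sc S.~Lepsveridze and S.~Zhang}, {\em Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing}, arXiv:2608.20010, 2026.

\bibitem{Lohe}
{\sc M.~A. Lohe}, {\em Non-Abelian Kuramoto models and synchronization}, J. Phys. A, 42 (2009), 395101.

\bibitem{MTG}
{\sc J.~Markdahl, J.~Thunberg, and J.~Gon\c{c}alves}, {\em Almost global consensus on the $n$-sphere}, IEEE Trans. Automat. Control, 63 (2018), pp.~1664--1675.

\bibitem{MB}
{\sc A.~D. McRae and N.~Boumal}, {\em Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs}, SIAM J. Optim., 34 (2024), pp.~1427--1454.

\bibitem{OK}
{\sc K.~P. O'Keeffe}, {\em Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing}, arXiv:2612.02130, 2026.

\bibitem{OS}
{\sc R.~Olfati-Saber}, {\em Swarms on sphere: a programmable swarm with synchronous behaviors like oscillator networks}, in Proc. 45th IEEE Conference on Decision and Control, 2006, pp.~5060--5066.

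\bibitem{OSM}
{\sc R.~Olfati-Saber and R.~M. Murray}, {\em Consensus problems in networks of agents with switching topology and time-delays}, IEEE Trans. Automat. Control, 49 (2004), pp.~1520--1533.

\bibitem{Pan}
{\sc S.~Pancharatnam}, {\em Generalized theory of interference, and its applications}, Proc. Indian Acad. Sci. A, 44 (1956), pp.~247--262.

\bibitem{TMBG}
{\sc J.~Thunberg, J.~Markdahl, F.~Bernard, and J.~Gon\c{c}alves}, {\em A lifting method for analyzing distributed synchronization on the unit sphere}, Automatica, 96 (2018), pp.~253--258.

\bibitem{WSG}
{\sc D.~A. Wiley, S.~H. Strogatz, and M.~Girvan}, {\em The size of the sync basin}, Chaos, 16 (2006), 015103.

\bibitem{ZZ}
{\sc J.~Zhang and J.~Zhu}, {\em Exponential synchronization of the high-dimensional Kuramoto model with identical oscillators under digraphs}, Automatica, 102 (2019), pp.~122--128.

\end{thebibliography}
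\end{document}
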